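\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage{framed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\dlog}{\operatorname{dlog}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the $P=W$ identity\\ for cluster varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The weight filtration on the cohomology of a cluster variety is identified with a perverse Leray filtration. For every acyclic cluster variety of full rank, this is done with an explicit Lagrangian torus fibration, which proves a conjecture of Z.~Zhang for these varieties. The same identity is then obtained for every smooth cluster variety of full rank, with a proper continuous map that is a torus fibration over a dense open set. This second result rests on a compactification by an orbifold with normal crossing boundary.
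\end{abstract}

\tableofcontents

\section*{Introduction}

The cluster algebras of S.~Fomin and A.~Zelevinsky \cite{FZ} are rings of functions on spaces that contain many algebraic tori. Open positroid varieties, open Richardson varieties and braid varieties are of this kind \cite{CGGLSS}, and their cohomology is related to knot homology and to $q,t$-Catalan numbers \cite{GL}.

F.~Chapoton \cite{Cha} has studied the cluster varieties whose quiver is a tree. He showed that their numbers of points are governed by reciprocal polynomials and by the independent sets of the tree, and he computed the mixed Hodge structure in several families, without finding a general pattern. T.~Lam and D.~Speyer \cite{LS1,LS2} then proved, for the larger class of Louise cluster varieties of full rank, that the cohomology is of Tate type and has the curious Lefschetz symmetry, which refines the reciprocity.

For character varieties, this symmetry has a geometric cause. The weight filtration is the perverse filtration of a torus fibration, the Hitchin map. This is the $P=W$ identity, conjectured in \cite{dCHM} and proved in \cite{MS,HMMS}. Z.~Zhang has conjectured that the same thing happens for cluster varieties \cite[Conjecture 1.2]{Zh3}: a cluster variety $X$ of complex dimension $N$ should carry a real Lagrangian fibration $h : X \to \RR^N$ whose perverse filtration satisfies
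\begin{equation}\label{PW}
P_p\, \HH^*(X,\QQ) = W_{2p}\, \HH^*(X,\QQ) = W_{2p+1}\, \HH^*(X,\QQ)\quad\text{for all } p.
\end{equation}
He proved this in dimension $2$ \cite{Zh1}, and in full rank when the quiver is isolated, meaning that no arrow joins two mutable vertices \cite{Zh2}. For other quivers, no systematic construction of $h$ was known, as pointed out in \cite{ZZ}.

The present article contains two results. The first one (Theorems \ref{thm_fibration} and \ref{thm_acyclic}) is that \textbf{the conjecture holds for all acyclic cluster varieties of full rank}. The map $h$ is smooth and explicit, all its fibers are Lagrangian, and its discriminant is a normal crossing arrangement whose strata are indexed by the independent sets of the quiver.

The second one (Theorem \ref{thm_general}) is that \textbf{the identity \eqref{PW} holds for every smooth cluster variety of full rank}, with no condition on the quiver, for a suitable proper map $h : X \to \RR^N$. This includes all locally acyclic cluster varieties of full rank. In this generality the map is only continuous. It is a torus fibration over a dense open set, but its special fibers are too large to be Lagrangian. The existence of a fibration with only Lagrangian fibers therefore remains open beyond the acyclic case.

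The map used in the second result is the cone over the one considered in \cite{EM}. In arbitrary dimension, its fibers were known to detect the highest step of the weight filtration, by work of A.~Harder \cite{Har1} and of M.~Mauri, E.~Mazzon and M.~Stevenson \cite{MMS}. Here all the steps are recovered.

\medskip

Here is the plan of the article.

Section 1 fixes the conventions about cluster varieties, their symplectic forms, and perverse filtrations over a real base.

In section 2, the fibration is constructed for acyclic quivers. One starts from the logarithms of the moduli of the cluster variables, and modifies the $i$-th one where $x_i$ is much smaller than all its neighbors. Two adjacent vertices are then never modified at the same point. Section 3 proves \eqref{PW} for this map.

Section 4 shows that every smooth cluster variety of full rank has a log Calabi--Yau compactification by an orbifold with normal crossing boundary. The minimal model program provides a singular compactification, and the symplectic form forces its singularities to be finite quotients.

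Section 5 does not use the cluster structure. It shows that the weight filtration is the perverse filtration of the map to the cone over the dual complex, as soon as the boundary strata satisfy a vanishing condition. This condition holds for example when the open strata are affine. Section 6 deduces it from the symplectic form, which completes the proof of the second result.

\medskip

Several ideas are borrowed. The local model in section 2 is the usual fibration on the surface $xu=1+y$, as in \cite{Zh1,Zh2}. The resulting picture is close to the handle attachments used for mirror symmetry in \cite{GaLe,Hla}. The argument of \S\ref{local_structure} is in the spirit of the product decomposition of symplectic singularities \cite{Kal}. The bounds in section 5 are those of the self-dual t-structure of \cite{Kas}, and the result there is a perverse analog of the main theorem of tropical homology \cite{IKMZ}. The proof of Lemma \ref{links} follows \cite{Har2}.

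\section{Cluster varieties and perverse filtrations}

\subsection{Cluster varieties}

Let $(b_{ji})$ be an integer matrix with columns $b_1,\dots,b_m \in \ZZ^N$, whose top square part is skew-symmetrizable. It is always assumed to have \textbf{full rank}, namely rank $m$. The indices $i \leq m$ are \textbf{mutable}. The other ones are \textbf{frozen}, and the corresponding variables are invertible. The quiver has the mutable indices as vertices, and an arrow $j \to i$ when $b_{ji}>0$. One writes $i \sim j$ for adjacent vertices.

Let $x_1,\dots,x_N$ be the initial cluster. The exchange relations are
\begin{equation}\label{exchange}
x_i x'_i = P_i^+ + P_i^-, \qquad P_i^{\pm} = \prod_j x_j^{\max(\pm b_{ji},0)}.
\end{equation}
With $y_i = P_i^+/P_i^- = x^{b_i}$ and $u_i = x'_i/P_i^-$, they become $x_i u_i = 1+y_i$.

A \textbf{smooth cluster variety of full rank} is the spectrum $X$ of the complex upper cluster algebra of such a matrix, provided that this algebra is finitely generated and that $X$ is smooth. These conditions hold in the locally acyclic case, where the upper cluster algebra is equal to the cluster algebra \cite{Mul1,Mul2}.

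By \cite[Corollary 1.9]{BFZ}, the ring of $X$ is the intersection of the Laurent polynomial rings of the initial cluster and of its $m$ neighbors. The corresponding tori are open in $X$, and the complement of their union has therefore codimension at least $2$. Let $T$ be the initial torus.

\subsection{Symplectic forms}

The following forms go back to \cite{GSV}.

\begin{lemma}\label{forms}
The form $\Omega = \bigwedge_j \dlog x_j$ is regular and nowhere zero on $X$. There is a regular form $\omega = \sum_{j<k} c_{jk} \dlog x_j \wedge \dlog x_k$ on $X$, with rational coefficients, such that:
\begin{itemize}
\item for every mutable $i$, the terms involving $\dlog x_i$ add up to a nonzero multiple of $\dlog y_i \wedge \dlog x_i$,
\item if $N=2n$, then $\omega^n$ is a nonzero multiple of $\Omega$,
\item if $N=2n+1$, then $\omega^n \wedge \dlog x_e$ is a nonzero multiple of $\Omega$ for some frozen index $e$.
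\end{itemize}
\end{lemma}
\begin{proof}
Rescale the columns $b_i$ so that the top square part becomes skew-symmetric, and complete them to a skew-symmetric matrix $c$. The frozen block of $c$ is arbitrary. Let $E_0 \subset \QQ^N$ be the span of the mutable basis vectors and $E_1$ its orthogonal for $c$, which does not depend on that block. By full rank, the kernel of $c$ meets $E_0$ trivially, so it embeds in the kernel of the form induced on $E_1/(E_0 \cap E_1)$. Every alternating form on this quotient comes from some frozen block. One can therefore choose $c$ of corank at most $1$. A nonzero vector in its kernel has a nonzero frozen coordinate $e$. This gives the three properties on $T$.

Since $x_i x'_i = P_i^-(1+y_i)$, both $\Omega$ and $\omega$ also have constant coefficients in the logarithmic coordinates of each neighboring torus, where $\Omega$ only changes by a sign. They extend to $X$ by Hartogs' theorem.
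\end{proof}

Let us put $\sigma = \Im \omega$ when $N$ is even, and $\sigma = \Im \omega + \dlog|x_e| \wedge d\arg x_e$ when $N$ is odd. In both cases $\sigma^N$ is a nonzero multiple of $\Omega \wedge \overline{\Omega}$, so that $\sigma$ is a real symplectic form on $X$.

\subsection{Perverse filtrations}

Let $B$ be a space with a finite stratification by real manifolds of dimension at most $N$. Let $\iota$ denote the inclusion of a stratum of dimension $N-c$. The \textbf{lower middle} t-structure on constructible complexes is defined as follows \cite[\S 2.1]{BBD}. A complex $K$ is in $D^{\leq 0}$ if every $\iota^* K$ has cohomology in degrees $\leq \lfloor c/2 \rfloor$. It is in $D^{\geq 0}$ if every $\iota^! K$ has cohomology in degrees $\geq \lfloor c/2 \rfloor$. The \textbf{upper middle} t-structure uses $\lceil c/2 \rceil$ instead. Neither is changed by refining the stratification.

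Let $h : X \to B$ be a proper map such that $Rh_*\QQ$ is constructible. The images of the cohomology of the truncations ${}^{\mathfrak p}\tau_{\leq p} Rh_*\QQ$ define two filtrations $P^-_p$ and $P^+_p$ on $\HH^*(X,\QQ)$. For a holomorphic Lagrangian fibration, both are the usual perverse filtration. The identity \eqref{PW} will be proved for both.

Let us call $K$ \textbf{balanced} if every $\iota^* K$ lives in degrees $\leq c/2$ and every $\iota^! K$ in degrees $\geq c/2$. A balanced complex lies in both hearts. By the K\"unneth formula, an external product of balanced complexes is balanced.

\section{Acyclic case: the fibration}

In this section and the next one, the quiver has no oriented cycle. Then $X$ is defined by the equations \eqref{exchange}, see \cite[Corollaries 1.17 and 1.19]{BFZ}. A set of vertices is \textbf{independent} if no two of them are adjacent. A \textbf{necklace} is a real $2$-torus in which finitely many parallel circles have been pinched.

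\begin{theorem}\label{thm_fibration}
There is a smooth proper surjective map $h : X \to \RR^N$ whose fibers are all Lagrangian for $\sigma$. Its critical values form a union of closed submanifolds $\Delta_1,\dots,\Delta_m$ of codimension $2$ which meet transversally, and $\Delta_S = \bigcap_{i \in S} \Delta_i$ is non-empty if and only if $S$ is independent. The regular fibers are tori. The fiber over a point lying on exactly $s$ of the $\Delta_i$ is a finite free quotient of the product of $s$ necklaces and a torus.
\end{theorem}

The proof occupies the next three subsections.

\subsection{Local models}\label{models}

For an independent set $S$, let $X_S$ be the open set where $x_j \neq 0$ for all $j \notin S$. The monomials $P_i^\pm$ with $i \in S$ are invertible there, and
\begin{equation*}
X_S = \{ (x_j)_{j \notin S} \in (\CC^*)^{N-|S|},\ (x_i,u_i)_{i \in S} \in \CC^{2|S|} \mid x_i u_i = 1+y_i \text{ for } i \in S \}.
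\end{equation*}
The next lemma is well known, see \cite{Mul1,LS2}.

\begin{lemma}\label{independent}
At every point of $X$, the vertices $i$ with $x_i=0$ form an independent set.
\end{lemma}
\begin{proof}
Otherwise, by acyclicity, some vanishing vertex $i$ has an arrow towards a vanishing vertex and none coming from a vanishing vertex. Then $P_i^-=0$ and $P_i^+ \neq 0$, which contradicts \eqref{exchange}.
\end{proof}

Let $V = \{(x,u) \in \CC^2 \mid xu \neq 1\}$, with the function $y = xu-1$. Choose a smooth non-increasing function $\kappa$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1,\infty)$. Choose an increasing diffeomorphism $\varphi$ of $\RR$, equal to $t-1$ for $t \leq 1/2$ and to $\frac12 \log t$ for $t \geq 1$. Put
\begin{equation*}
g(x,u) = \varphi\big(|x|^2 - \kappa(|x|)\,|u|^2\big).
\end{equation*}
Then $g = \log|x|$ when $|x| \geq 1$, and $g<0$ when $|x|<1$.

For fixed $y \neq -1$, the function $g$ increases with $|x|$ from $-\infty$ to $+\infty$, with positive derivative. On the curve $xu=0$, it increases from $-1$ to $+\infty$ along the $x$-axis and decreases from $-1$ to $-\infty$ along the $u$-axis. Therefore $(g,y) : V \to \RR \times \CC^*$ is the quotient by the circle acting with weights $(1,-1)$. It is proper, and is a submersion outside the origin. So $(g,\log|y|) : V \to \RR^2$ is a torus bundle except over $o=(-1,0)$, where the fiber is a pinched torus.

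Let $V_\ell$ be the covering $\{xu = 1+z^\ell,\ z \neq 0\}$ of $V$, and $f_\ell : V_\ell \to \RR^2$ the composite map. Its only singular fiber, over $o$, is a necklace of $\ell$ spheres.

Define $f_S : X_S \to \RR^N$ by the coordinates $g(x_i,u_i)$ for $i \in S$ and $\log|x_j|$ for $j \notin S$. The vectors $b_i$ with $i \in S$ are linearly independent and supported outside $S$. Let $L_S$ be the saturation of the lattice that they span. Choose a complement to $L_S$ in the lattice of monomials in the $x_j$ with $j \notin S$, and let $T_S$ be the torus having this complement as character lattice. Choose $\ell$ such that $L_S \subset \sum_{i \in S} \ZZ\, b_i/\ell$. Extracting $\ell$-th roots $z_i$ of the $y_i$ gives an \'etale Galois covering
\begin{equation}\label{covering}
V_\ell^{\,S} \times T_S \longrightarrow X_S.
\end{equation}
Up to a linear change of coordinates on $\RR^N$, the pullback of $f_S$ is the product of $|S|$ copies of $f_\ell$ with the map $\log|\cdot|$ on $T_S$. In particular $f_S$ is proper and surjective.

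\subsection{Definition of the map}

For a mutable vertex $i$, define on $\RR^N$ the functions
\begin{equation*}
r_i(\xi) = -1 - \log\Big(1+\sum_{j \sim i} e^{-\xi_j}\Big), \qquad F_i(\xi) = \xi_i - r_i(\xi), \qquad \eta_i(\xi) = \langle b_i,\xi\rangle.
\end{equation*}
Since $r_i \leq \xi_j - 1$ for $j \sim i$, one has
\begin{equation}\label{adjacent}
F_i + F_j \geq 2 \quad\text{when } i \sim j.
\end{equation}
Let $\rho_i = \exp r_i(\log|x_1|,\dots,\log|x_N|)$. This is a continuous function on $X$, with value $0$ where some neighbor of $i$ vanishes. Elsewhere it is smooth and positive.

A vertex $i$ is \textbf{active} at a point if $|x_i| \leq \rho_i$. Frozen indices are never active. One has $\rho_i \leq \exp(-1)|x_j|$ for $j \sim i$. Two adjacent active vertices would thus both vanish, and so the active vertices form an independent set by Lemma \ref{independent}. This set contains all the vanishing vertices.

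\begin{framed}
\noindent The map $h : X \to \RR^N$ has coordinates
\begin{equation*}
h_i = \begin{cases}
\log|x_i| & \text{if $i$ is not active,}\\
\log\rho_i + g(x_i/\rho_i,\ \rho_i u_i) & \text{if $i$ is mutable and no neighbor of $i$ vanishes.}
\end{cases}
\end{equation*}
\end{framed}

The two cases define open sets which cover $X$, and the two formulas agree on their intersection. Hence $h$ is smooth.

\begin{lemma}\label{active}
A vertex $j$ is active at $x$ if and only if $F_j(h(x)) \leq 0$.
\end{lemma}
\begin{proof}
Assume that no neighbor of $j$ is active, which is the case if $j$ is active. Then $r_j(h(x)) = \log \rho_j$ and $F_j(h(x)) = g(x_j/\rho_j,\rho_j u_j)$, which is $\leq 0$ exactly when $j$ is active. Assume now that a neighbor $i$ is active, so that $j$ is not. Then $F_i(h(x)) \leq 0$ by the first case, and $F_j(h(x))>0$ by \eqref{adjacent}.
\end{proof}

For $S$ independent, let
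\begin{equation*}
B_S = \{\xi \in \RR^N \mid F_j(\xi)>0 \text{ for every mutable } j \notin S\}.
\end{equation*}
These open sets cover $\RR^N$ by \eqref{adjacent}, and $B_S \cap B_{S'} = B_{S \cap S'}$.

Let $h_S : X_S \to \RR^N$ be given by the second formula for $i \in S$, and by $\log|x_j|$ for $j \notin S$. For $i \in S$, the functions $\rho_i$ and $r_i$ only involve indices outside $S$. Therefore $h_S$ differs from $f_S$ by two diffeomorphisms: the map $(x_i,u_i) \mapsto (x_i/\rho_i,\rho_i u_i)$ on $X_S$, which is isotopic to the identity, and the map replacing $\xi_i$ by $F_i(\xi)$ on $\RR^N$, both for all $i \in S$.

\begin{lemma}\label{local_form}
One has $h^{-1}(B_S) = h_S^{-1}(B_S)$, and $h=h_S$ on this set.
\end{lemma}
\begin{proof}
By Lemma \ref{active}, $h^{-1}(B_S)$ is the set where no $j \notin S$ is active. It lies in $X_S$, and $h=h_S$ there. Conversely, let $x \in X_S$ with $\xi = h_S(x) \in B_S$, and let $j \notin S$ be mutable. If $j$ has an active neighbor, it is not active. Otherwise $\xi_k = \log|x_k|$ for all neighbors $k$ of $j$. Then $\log(|x_j|/\rho_j) = F_j(\xi)>0$, and again $j$ is not active.
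\end{proof}

\subsection{The fibers}

Let $\Delta_i = \{F_i=-1,\ \eta_i=0\}$. By \eqref{adjacent}, $\Delta_i$ and $\Delta_j$ are disjoint when $i \sim j$. For $S$ independent, the functions $F_i$ and $\eta_i$ with $i \in S$ are part of a global coordinate system on $\RR^N$, so that $\Delta_S$ is a non-empty transverse intersection. Lemma \ref{local_form} and \eqref{covering} show that $h$ is proper and surjective, with the stated critical values and singular fibers. Over $B_\emptyset$, the fibers are the tori where all $|x_j|$ are constant. As the set of regular values is connected, all regular fibers are tori.

There remains to check that $\sigma$ vanishes on the smooth part of a fiber over $B_S$. It is enough to do so on the dense subset where no $x_i$ vanishes. On $X_S$, the form $\omega$ is a rational linear combination of the forms $\dlog y_i \wedge \dlog x_i$ with $i \in S$ and $\dlog x_j \wedge \dlog x_k$ with $j,k \notin S$.

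On the fiber, $|x_j|$ is constant for $j \notin S$. The forms of the second kind are therefore real, and the additional term of $\sigma$ for odd $N$ is zero. For $i \in S$, the functions $|y_i|$, $\rho_i$ and $g(x_i/\rho_i,\rho_i u_i)$ are constant, so that $|x_i|$ is a function of $\arg y_i$. Hence
\begin{equation*}
\Im(\dlog y_i \wedge \dlog x_i) = d\arg y_i \wedge \dlog|x_i| = 0.
\end{equation*}
This ends the proof of Theorem \ref{thm_fibration}.

\subsection{Analyticity}

The conjecture is sometimes stated with a real analytic map \cite{ZZ}. This can be arranged.

\begin{proposition}
There is a diffeomorphism $\psi$ of $X$, isotopic to the identity, such that $h \circ \psi$ is real analytic. Its fibers are Lagrangian for $\psi^*\sigma$.
\end{proposition}
\begin{proof}
Consider a point whose set of vanishing vertices is $S$, and a small neighborhood on which $|x_i|<\rho_i/4$ for $i \in S$. Map this neighborhood to $X_S$ by
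\begin{equation*}
\tilde x_i = x_i/\rho_i,\quad \tilde u_i = \rho_i u_i \quad (i \in S), \qquad w_j = \exp(h_j)\, x_j/|x_j| \quad (j \notin S).
\end{equation*}
One has $w_j = x_j$ unless $j$ is active. For active $j \notin S$, the function $h_j$ has positive derivative in $|x_j|$, and otherwise depends only on unchanged variables. This map is thus a local diffeomorphism.

In this chart $h_j = \log|w_j|$ and $h_i = r_i(\log|w|) + |\tilde x_i|^2 - |\tilde u_i|^2 - 1$ are analytic. So are the changes of charts, which are given by $w_i = \exp(h_i)\,\tilde x_i/|\tilde x_i|$. One obtains a second real analytic structure on the smooth manifold $X$, for which $h$ is analytic. By Grauert's embedding theorem \cite{Gra} and Whitney's approximation theorem, the identity can be approximated by an analytic diffeomorphism $\psi$ from the usual structure to the new one.
\end{proof}

\section{Acyclic case: the two filtrations}

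\begin{theorem}\label{thm_acyclic}
The identity \eqref{PW} holds for the map $h$ of Theorem \ref{thm_fibration}.
\end{theorem}

Both filtrations are rational, so one can use complex coefficients. The cohomology will be split under a finite group, and on each summand both filtrations will turn out to be the same shift of the Leray filtration.

\subsection{Splitting by characters}

The $\ell$-th roots of unity act on $V_\ell$ through $z$, preserving $f_\ell$. Accordingly $Rf_{\ell*}\CC = \bigoplus_a M_a$, where $a$ runs over $\frac1\ell\ZZ/\ZZ$ and a root $\zeta$ acts on $M_a$ by $\zeta^{\ell a}$.

\begin{lemma}\label{surface}
The complex $M_0$ has cohomology sheaves $\CC,\mathcal L,\CC$ in degrees $0,1,2$, where $\mathcal L$ is an extension of $\ker(\CC \to \CC_o)$ by $\CC$. The space $\HH^k(\RR^2,M_0)$ is pure of weight $2k$. For $a \neq 0$, one has $M_a \simeq \CC_o[-2]$, and its cohomology is of weight $2$.
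\end{lemma}
\begin{proof}
The complex $M_0$ is $Rf_{1*}\CC$. The class of $d\arg y$ spans a constant subsheaf of $\mathcal L$, which is the whole stalk at $o$. On the other fibers, the quotient is given by integration over the circle orbits. The roots of unity act trivially on the cohomology of the regular fibers and on $\HH^0$ and $\HH^1$ of the necklace, and by the regular representation on its $\HH^2$. The weights are computed in \cite[Proposition 7.1]{LS1}.
\end{proof}

The sheaves $\CC$ and $\mathcal L$ have no section supported at $o$, so they are balanced. So is $\CC_o[-1]$.

The compact group of all $\lambda \in (S^1)^N$ with $\lambda^{b_i}=1$ for every $i$ acts on $X$ by $x_j \mapsto \lambda_j x_j$ and $u_i \mapsto \lambda_i^{-1}u_i$. It preserves $h$ and all the $h_S$. Write it as the product of a torus and a finite group $\Gamma$. The characters of $\Gamma$ are the torsion elements of $\ZZ^N/\sum \ZZ b_i$. Each of them has a unique expression $\chi = \sum a_i b_i$ with $a_i \in \QQ/\ZZ$. Let $d(\chi)$ be the number of nonzero $a_i$. Let $K = Rh_*\CC$, with isotypic summands $K_\chi$.

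\begin{lemma}\label{isotypic}
Let $d=d(\chi)$. For every $k$, the complex $\cH^k(K_\chi)[-d]$ is balanced. For every independent set $S$, the space $\HH^k(X_S)_\chi$ is pure of weight $2(k-d)$.
\end{lemma}
\begin{proof}
Take invariants under the Galois group of \eqref{covering}. One finds that $Rf_{S*}\CC$ is the direct sum of the complexes
\begin{equation}\label{product}
\Big(\boxtimes_{i \in S} M_{a_i}\Big) \boxtimes \HH^*(T_S),
\end{equation}
over the families $(a_i)_{i \in S}$ such that $\sum a_i b_i \in \ZZ^N$. The last factor is a constant complex.

An element $\lambda \in \Gamma$ lifts to $V_\ell^{\,S} \times T_S$ as a product of three maps: multiplications of the $z_i$ by roots of unity, rotations of the $(x_i,u_i)$, and a unitary translation of $T_S$. The last two are homotopic to the identity over the base. So $\Gamma$ acts on \eqref{product} by the character $\sum a_i b_i$. The $\chi$-part is thus either zero or a single product \eqref{product}, in which exactly $d$ factors are $\CC_o[-2]$. Both claims now follow from Lemmas \ref{surface} and \ref{local_form} and the K\"unneth formula.
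\end{proof}

\subsection{Comparison of two coverings}

\begin{lemma}\label{contractible}
If $S$ is independent and $J \subset S$, then $\Delta_J \cap B_S$ is contractible.
\end{lemma}
\begin{proof}
The equations $\eta_i=0$ for $i \in J$ only involve coordinates outside $S$. Decreasing a coordinate $\xi_i$ with $i \in S$ can only increase the $F_j$ with $j \notin S$. One can therefore first decrease the $\xi_i$ with $i \in S \setminus J$ until $F_i \leq -1$, without leaving $\Delta_J \cap B_S$. At this stage, the conditions $F_j>0$ for the neighbors $j$ of $S$ follow from \eqref{adjacent}, and the other conditions do not involve these coordinates. One can then increase the same coordinates until $F_i=-1$.

This retracts $\Delta_J \cap B_S$ onto a graph over the set of $(\xi_j)_{j \notin S}$ such that $\eta_i=0$ for $i \in J$, and $F_j>0$ for every mutable $j$ which is neither in $S$ nor adjacent to $S$. This set is star-shaped about $0$. Indeed, for $0 \leq t \leq 1$, the inequality $(\sum v_k)^t \leq \sum v_k^t$ for positive numbers gives $F_j(t\xi) \geq tF_j(\xi) + 1-t$.
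\end{proof}

\begin{lemma}\label{comparison}
The sheaves $\cH^k(K)$ have no higher cohomology on $B_S$, and the restriction $\HH^*(X_S) \to \HH^*(h^{-1}(B_S))$ is an isomorphism.
\end{lemma}
\begin{proof}
By \eqref{product} and Lemma \ref{surface}, every sheaf $R^kh_{S*}\CC$ lies in the triangulated category generated by the constant sheaves on the $\Delta_J$ with $J \subset S$. Fix a point $\xi \in \Delta_S \cap B_S$. For each of these generators $\mathcal G$, the maps
\begin{equation*}
R\Gamma(\RR^N,\mathcal G) \to R\Gamma(B_S,\mathcal G) \to \mathcal G_\xi
\end{equation*}
are isomorphisms, by Lemma \ref{contractible}. The same then holds for $R^kh_{S*}\CC$. One concludes with Lemma \ref{local_form} and the Leray spectral sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_acyclic}]
Fix $\chi$ and put $d=d(\chi)$. By Lemma \ref{isotypic}, the perverse truncation ${}^{\mathfrak p}\tau_{\leq p}K_\chi$ is the ordinary truncation $\tau_{\leq p+d}K_\chi$, for both perversities.

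By Lemma \ref{comparison}, $R\Gamma(B_S,\tau_{\leq k}K) = \tau_{\leq k}R\Gamma(B_S,K)$. The image of $\HH^{q+k}(\RR^N,\tau_{\leq k}K)$ in $\HH^{q+k}(X)$ is therefore the $q$-th step of the filtration given by the \v{C}ech spectral sequence of the covering by the sets $h^{-1}(B_S)$. By the same lemma, this is also the spectral sequence of the Zariski covering by the $X_S$, which is a spectral sequence of mixed Hodge structures. The $\chi$-part of its term $E_1^{q,k}$ is pure of weight $2(k-d)$, by Lemma \ref{isotypic}.

So $\HH^*(X)_\chi$ has only even weights, and the image of the cohomology of $\tau_{\leq k}K_\chi$ is $W_{2(k-d)}$. Taking $k=p+d$ gives \eqref{PW}.
\end{proof}

\begin{remark}
The varieties attached in \cite{Cha} to a tree with the versal condition, orange trees included, are acyclic of full rank. The tree augmented by its frozen vertices has a perfect matching, so that $\Gamma$ is trivial and
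\begin{equation*}
\Gr^W_{2p}\HH^{p+q}(X,\QQ) = \HH^q(\RR^N,R^ph_*\QQ).
\end{equation*}
The strata $\Delta_S$ of dimension zero correspond to the maximum independent sets. Their fibers are the only ones with nonzero Euler characteristic, which explains the formula for the Euler characteristic in \cite[\S 4.7]{Cha}.
\end{remark}

\section{Orbifold compactifications}

From now on, the quiver is arbitrary.

An \textbf{orbifold pair} $(Y,D)$ is a normal projective variety $Y$ with a reduced divisor $D=\sum D_i$, subject to the following condition. Every point has an analytic neighborhood which is the quotient of a neighborhood of $0$ in $\CC^N$ by a finite linear group $G$, in such a way that the preimages of the $D_i$ through this point are distinct $G$-stable coordinate hyperplanes $\{t_i=0\}$.

Differential forms, vector bundles and vector fields on $Y$ are understood in these charts, and their sections are the invariant ones. With this convention, Deligne's description of mixed Hodge structures by logarithmic forms remains valid, and rational Poincar\'e duality holds \cite[\S 1]{Ste}.

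\begin{theorem}\label{thm_orbifold}
Every smooth cluster variety $X$ of full rank is $Y \setminus D$ for an orbifold pair $(Y,D)$ whose dual complex is a PL sphere of dimension $N-1$. If $N$ is even, then $\omega$ is a nondegenerate section of $\Omega^2_Y(\log D)$ in every chart.
\end{theorem}

The pair is constructed in \S\ref{minimal_model}, and its singularities are determined in \S\ref{local_structure}.

\subsection{A minimal model}\label{minimal_model}

\begin{lemma}\label{dlt}
There is a projective $\QQ$-factorial dlt pair $(Y,D)$ such that $Y \setminus D = X$ and $\operatorname{div}\Omega = -D$. Its dual complex is a PL sphere of dimension $N-1$.
\end{lemma}
\begin{proof}
As $X$ is affine, it has a smooth projective compactification $Y_0$ whose boundary $D_0$ has simple normal crossings and is the support of an effective ample divisor $A$. A product of forms $\dlog f$ has only logarithmic poles. So $E = \operatorname{div}\Omega + D_0$ is effective, supported on $D_0$, and linearly equivalent to $K_{Y_0}+D_0$. Its Iitaka dimension is $0$, because logarithmic pluricanonical forms on $X$ restrict to such forms on the torus $T$.

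Let $A'$ be a general effective $\QQ$-divisor with $A' \sim_\QQ A$. For small $\varepsilon>0$, the boundary $D_0-\varepsilon A+\varepsilon A'$ is klt, big, and $\QQ$-linearly equivalent to $D_0$. By \cite[Corollaries 1.4.2 and 3.9.2]{BCHM}, a minimal model program for $K_{Y_0}+D_0$ ends with a pair $(Y,D)$ on which $K_Y+D$ is semiample. This pair is $\QQ$-factorial and dlt \cite[Corollaries 3.43 and 3.44]{KM}. The transform of $E$ is effective, semiample and of Iitaka dimension $0$, hence is zero.

Every contracted curve is negative against the transform of $E$, and so lies in the boundary. Thus $X$ is still open in $Y$. Its complement has pure codimension $1$ since $X$ is affine, and is therefore $D$.

Finally, $(Y,D)$ is crepant birational to $\PP^N$ with its toric boundary, both boundaries being $-\operatorname{div}\Omega$. Their dual complexes are PL homeomorphic by \cite[Proposition 11]{dFKX}.
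\end{proof}

\subsection{Local structure}\label{local_structure}

Assume first that $N$ is even. Consider a point of $Y$ lying on $D_1,\dots,D_r$ and on no other component. Let $f_i$ be a local equation of a Cartier multiple $m_iD_i$. Let $Y'$ be the normalized covering of a neighborhood obtained by adjoining roots $t_i$ with $t_i^{m_i}=f_i$, and let $y'$ be a point above the given one.

This covering is Galois, \'etale in codimension $1$, and \'etale over $X$. The divisors $D'_i = \operatorname{div}t_i$ are reduced and Cartier. The pair $(Y',D'=\sum D'_i)$ is dlt, by \cite[Proposition 5.20]{KM} and purity of the branch locus. The intersections of the $D'_i$ are normal and carry dlt structures \cite[Theorems 4.16 and 4.19]{Kol}. In particular $D'_i$ has rational singularities \cite[Theorem 5.22]{KM}.

Let $Y^\circ$ be the open set where $(Y',D')$ is smooth with simple normal crossings. It contains the generic points of the intersections $D'_i \cap D'_j$. It also contains the smooth points of the Cartier divisor $D'_i$ which lie on no other $D'_j$. So its complement has codimension at least $2$ in $Y'$ and in each $D'_i$. On $Y^\circ$, the form $\omega$ is logarithmic, and it is nondegenerate because $\operatorname{div}\Omega=-D'$.

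\begin{lemma}\label{fields}
Near $y'$, there are holomorphic derivations $v_1,\dots,v_r$ of $\mathcal O_{Y'}$ such that $v_i(t_j)-\delta_{ij}$ is divisible by $t_j$.
\end{lemma}
\begin{proof}
Fix $i$. Along $D'_i \cap Y^\circ$, the sheaf of logarithmic vector fields has a canonical section $e_i$, given in coordinates by $t_i\partial_{t_i}$. The contraction of $\omega$ with $e_i$ is the residue $\alpha$ of $\omega$. It is a closed $1$-form on $D'_i \cap Y^\circ$, with logarithmic poles along the other $D'_j$.

The residue of $\alpha$ along $D'_j$ is locally constant. It is a constant $\gamma_j$ near $y'$, because $D'_i \cap D'_j$ is normal. So $\alpha-\sum_{j \neq i}\gamma_j\dlog t_j$ is a closed holomorphic form on $D'_i$ outside codimension $2$. As $D'_i$ has rational singularities, this form extends to a resolution $\pi$ of $D'_i$, by \cite[Corollary 1.8]{KS}. The exponential sequence embeds $R^1\pi_*\ZZ$ into $R^1\pi_*\mathcal O=0$. The form is therefore exact near $\pi^{-1}(y')$, and by normality it is the differential of a holomorphic function on $D'_i$. Extend this function to a function $\phi$ on $Y'$.

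Let $w$ be the logarithmic vector field on $Y^\circ$ whose contraction with $\omega$ is
\begin{equation*}
d\phi+\sum_{j \neq i}\gamma_j\dlog t_j.
\end{equation*}
The restriction of this form to $D'_i$, as a section of $\Omega^1_{Y^\circ}(\log D')|_{D'_i}$, is $\alpha$. So $w$ restricts to $e_i$. In coordinates which include the vanishing $t_j$, this means that $v_i=w/t_i$ is the sum of $\partial_{t_i}$ and a logarithmic vector field. Thus $v_i$ is holomorphic on $Y^\circ$ and has the required property there. Since $Y'$ is normal, $v_i$ and the quotients $(v_i(t_j)-\delta_{ij})/t_j$ extend across the complement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_orbifold}]
The matrix $(v_i(t_j))$ is invertible at $y'$. After taking linear combinations, one can assume that it is the identity. Derivations of a complex space have local flows, and composing the flows of the $v_i$ identifies $Y'$ near $y'$ with the product of $Z=\{t_1=\dots=t_r=0\}$ and a polydisc with coordinates $t_1,\dots,t_r$, see \cite[\S 2.12]{Fis}. The locus where no $t_i$ vanishes is smooth, being \'etale over $X$. Hence $Z$ is smooth.

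So $Y'$ is smooth at $y'$ and the $t_i$ are part of a coordinate system. The stabilizer of $y'$ acts on each $t_i$ by a character, and can be linearized keeping these coordinates. This proves the theorem for even $N$.

If $N$ is odd, then $X \times \CC^*$ is a smooth cluster variety of full rank, with one more frozen variable. Take for it the form given by Lemma \ref{forms} and the compactification $Y \times \PP^1$. The argument above shows that $Y' \times \CC^*$ is smooth, with the $t_i$ among its coordinates. The same then holds for $Y'$.
\end{proof}

\begin{lemma}\label{darboux}
Let $N$ be even. At a point lying on $N$ components of $D$, the chart can be chosen so that $\omega$ is a real linear combination of the forms $\dlog t_i \wedge \dlog t_j$.
\end{lemma}
\begin{proof}
Expand $\omega=\sum_\nu t^\nu\omega_\nu$, where the $\omega_\nu$ are logarithmic forms with constant coefficients. Each term is closed. The coefficients of $\omega_0$ are iterated residues of a rational combination of forms $\dlog x_j \wedge \dlog x_k$, so they are rational. Let $\beta$ be the contraction of $\sum_{\nu \neq 0}t^\nu\omega_\nu/|\nu|$ with $\sum t_i\partial_{t_i}$. Then $\omega=\omega_0+d\beta$, and the forms $\omega_0+s\,d\beta$ for $0 \leq s \leq 1$ are nondegenerate near the origin. Moser's argument gives a $G$-invariant logarithmic vector field, whose flow fixes the origin and carries $\omega_0$ to $\omega$.
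\end{proof}

\section{Weights and the dual complex}

In this section, $(Y,D)$ is any orbifold pair of dimension $N$ such that $X=Y \setminus D$ is smooth.

A \textbf{stratum} is a connected component $Z$ of some intersection $D_I=\bigcap_{i \in I}D_i$, with $D_\emptyset=Y$. One writes $I=I(Z)$. Let $Z^\circ$ be the complement in $Z$ of the smaller strata, and let $Z_J=Z \cap D_J$. Let $B$ be the cone over the dual complex. It has one cone $\RR_{\geq 0}^{I(Z)}$ for every stratum $Z$, and this cone has dimension $N-\dim Z$.

\begin{framed}
\noindent The \textbf{vanishing condition} is that, for every stratum $Z$,
\begin{equation}\label{vanishing}
\Gr^W_w\HH^k(Z^\circ)=0 \quad\text{when}\quad 2k-w>\dim Z.
\end{equation}
\end{framed}

It holds if every $Z^\circ$ is affine, because then $k \leq \dim Z$ and $w \geq k$.

\begin{theorem}\label{thm_cone}
Let $h : X \to B$ be the proper map defined below. If the vanishing condition holds, then $P^-_p=W_{2p}$ and $P^+_p=W_{2p+1}$ on $\HH^*(X,\QQ)$.
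\end{theorem}

\subsection{The map}\label{cone_map}

Choose a smooth Hermitian metric on a Cartier multiple $m_iD_i$ of every component. Let $s_i$ be the canonical section and $\lambda_i=-\log\|s_i\|-C$, where $C$ is a large constant. In a small chart, one has $\lambda_i=-m_i\log|\tilde t_i|-C$, where the $\tilde t_i$ are positive smooth multiples of the $t_i$ and are part of a smooth coordinate system.

Cover $Y$ by finitely many such charts. Take $C$ so large that $\lambda_i<-1$ on each chart whose center is not on $D_i$. Patching the radial vector fields of the $\tilde t_i$ by a partition of unity gives vector fields $\theta_i$ on $Y$, tangent to all components of $D$, such that
\begin{equation}\label{radial}
\theta_i(\lambda_j)=\delta_{ij} \quad\text{wherever } \lambda_j \geq -1.
\end{equation}

For a stratum $Z$, let $U_Z$ be the connected component containing $Z$ of the open set where $\lambda_i>0$ for all $i \in I(Z)$. The flows of the $\theta_i$ shrink this open set into arbitrarily small neighborhoods of $D_{I(Z)}$. So each of its components contains exactly one component of $D_{I(Z)}$, and
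\begin{equation}\label{retraction}
\HH^*(U_Z \cap D_J) \simeq \HH^*(Z_J) \quad\text{for every } J.
\end{equation}

A point $x \in X$ lies in a unique $U_Z$ with $I(Z)=\{i \mid \lambda_i(x)>0\}$. Let $h(x)$ be the point $(\lambda_i(x))_{i \in I(Z)}$ in the cone of $Z$. The map $h$ is continuous, proper and surjective. The preimage of the open star of the cone of $Z$ is $U_Z \cap X$.

A point $\xi$ in the interior of this cone has a basis of neighborhoods whose preimages in $U_Z \cap X$ are defined by $|\lambda_i-\xi_i|<\varepsilon$ for $i \in I(Z)$ and $\lambda_j<\varepsilon$ for $j \notin I(Z)$. By \eqref{radial}, one can deform $U_Z \cap X$ into such a set by moving one coordinate $\lambda_i$ at a time, and the inclusion is a homotopy equivalence. Therefore $Rh_*\QQ$ is constant on the open cones, and is the complex attached to the diagram $Z \mapsto R\Gamma(U_Z \cap X,\QQ)$.

\subsection{A filtered model}

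Let $j$ be the inclusion of $X$ in $Y$. One has $R^aj_*\QQ=\bigoplus_{|J|=a}\QQ_{D_J}(-a)$. Let $\mathcal A$ be the Godement resolution of $Rj_*\QQ$, filtered by the resolutions $\mathcal A_a$ of the truncations $\tau_{\leq a}$. Put $\cF(Z)=\Gamma(U_Z,\mathcal A)$ and
\begin{equation*}
W_w\cF(Z)^k=\{\alpha \in \Gamma(U_Z,\mathcal A^k_{w-k}) \mid d\alpha \in \Gamma(U_Z,\mathcal A^{k+1}_{w-k-1})\}.
\end{equation*}
This is Deligne's d\'ecalage. It is functorial in $Z$, and so defines a filtered complex of sheaves $(\cF,W)$ on $B$, with $\cF \simeq Rh_*\QQ$. Its cohomology on $B$ is that of the stalk $\cF(Y)$ at the origin. The filtration induced on $\HH^*(X)$ is thus the weight filtration \cite[\S 3.2]{Del2}.

By \cite[\S 1.3]{Del2} and \eqref{retraction}, $\Gr^W_w\cF(Z)$ is quasi-isomorphic, functorially in $Z$, to the complex $C_w(Z)$ with
\begin{equation*}
C_w(Z)^k=\bigoplus_{|J|=w-k}\HH^{k-|J|}(Z_J)(-|J|).
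\end{equation*}
The differential removes an element $i$ from $J$. It is a Gysin map if $i \notin I(Z)$, and the product with the class of $D_i$ otherwise. This is a complex of pure Hodge structures of weight $w$.

\begin{lemma}\label{stalks}
At an interior point of the cone of $Z$, the stalk of $\Gr^W_w\cF$ has a finite filtration whose quotients are indexed by the subsets $J_0 \subset I(Z)$. With $a=|J_0|$, the cohomology of the quotient in degree $k$ is
\begin{equation*}
\Gr^W_{w-2a}\HH^{k-a}(Z^\circ)(-a).
\end{equation*}
The quotient with $J_0=\emptyset$ is a subcomplex. If $\iota$ is the inclusion of the open cone, the cohomology of $\iota^!\Gr^W_w\cF$ is in the same way built from the spaces $\Gr^W_{w-2a}\HH^{k-a}_c(Z^\circ)(-a)$.
\end{lemma}
\begin{proof}
Let $I=I(Z)$. Filter $C_w(Z)$ by the size of $J_0=J \cap I$. For fixed $J_0$, only the Gysin maps remain. One gets a shifted and twisted row of the weight spectral sequence of $Z^\circ$, which proves the first part.

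The cellular description of local cohomology gives $\iota^!\Gr^W_w\cF$ as the total complex of
\begin{equation*}
C_w(Z) \to \bigoplus_{|I'|=1}C_w(Z_{I'}) \to \bigoplus_{|I'|=2}C_w(Z_{I'}) \to \cdots,
\end{equation*}
where $I'$ is disjoint from $I$, the maps are alternating sums of restrictions, and $C_w$ is extended additively to disjoint unions. Filter it by the size of $J$. For fixed $J$, there remains the complex of the spaces $\HH^{w-2|J|}(Z_{I' \cup J})$, as $I'$ varies.

If $J$ contains an element outside $I$, adding this element to $I'$ does not change $Z_{I' \cup J}$, and the complex is acyclic. If $J \subset I$, it is the complex which computes $\Gr^W_{w-2|J|}\HH^*_c(Z^\circ)$, shifted by $|J|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cone}]
Let $c=\dim Z$. By Poincar\'e duality, \eqref{vanishing} implies that $\Gr^W_w\HH^k_c(Z^\circ)=0$ when $2k-w<c$. The number $2k-w$ does not change when $(k,w)$ is replaced by $(k-a,w-2a)$. By Lemma \ref{stalks}, $\iota^*\Gr^W_w\cF$ thus lives in degrees $\leq (w+c)/2$, and $\iota^!\Gr^W_w\cF$ in degrees $\geq (w+c)/2$.

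It follows that $\Gr^W_w\cF[p]$ is in the lower heart for $w \in \{2p-1,2p\}$, and in the upper heart for $w \in \{2p,2p+1\}$. So $W_{2p}\cF$ and $W_{2p+1}\cF$ are the lower and upper perverse truncations of $\cF$ in degree $p$.
\end{proof}

\section{The general case}

\begin{theorem}\label{thm_general}
Let $X$ be a smooth cluster variety of full rank and of dimension $N$. There is a proper continuous surjective map $h : X \to \RR^N$, with $Rh_*\QQ$ constructible for a PL stratification, such that:
\begin{itemize}
\item[(a)] the identity \eqref{PW} holds,
\item[(b)] over a dense open set, $h$ is a bundle of tori of dimension $N$, which are Lagrangian for $\sigma$ if $N$ is even,
\item[(c)] if $N=2n$, then $\omega^{n-p}$ induces an isomorphism between the perverse cohomology sheaves of $Rh_*\CC$ of degrees $p$ and $2n-p$ for every $p \leq n$, and $Rh_*\CC$ is the direct sum of its shifted perverse cohomology sheaves.
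\end{itemize}
\end{theorem}

Let $(Y,D)$ be given by Theorem \ref{thm_orbifold}. The main point is the vanishing condition. In the next two subsections, $N=2n$ is even and $Z$ is a fixed stratum.

\subsection{Neighborhoods of the strata}

Let $H_Z=\HH^*(U_Z \cap X)$, and let $\cV$ be the restriction to $Z$ of the vector bundle $\Omega^1_Y(\log D)$. The logarithmic de Rham differential descends to $\bigwedge^\bullet\cV$. For the filtration by the number of logarithmic poles, the graded pieces of this complex are the sums of the $\Omega^\bullet_{Z_J}[-|J|]$. So it resolves $(Rj_*\CC)|_Z$, and is part of a cohomological mixed Hodge complex. By \cite[\S 8.1]{Del3}, $H_Z$ has a mixed Hodge structure with
\begin{equation}\label{hodge}
\Gr^W_wH_Z^k=\HH^k(C_w(Z)), \qquad \Gr_F^pH_Z^{p+q}=\HH^q(Z,\textstyle\bigwedge^p\cV).
\end{equation}
The product $\HH^*(X) \otimes H_Z \to H_Z$ is rational and is given by the wedge product of logarithmic forms. It is thus a morphism of mixed Hodge structures, and respects the Deligne splitting $\bigoplus I^{p,q}$.

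\begin{lemma}\label{links}
The mixed Hodge structure $H_Z$ is of Tate type, and $\omega^{n-p}$ maps $\Gr^W_{2p}H_Z$ isomorphically onto $\Gr^W_{4n-2p}H_Z$ for every $p \leq n$.
\end{lemma}
\begin{proof}
Since $\omega$ is nondegenerate, $\omega^{n-p} : \bigwedge^p\cV \to \bigwedge^{2n-p}\cV$ is an isomorphism. By \eqref{hodge}, so is $\omega^{n-p} : \Gr_F^pH_Z \to \Gr_F^{2n-p}H_Z$. A regular form which is a combination of products of $k$ forms $\dlog f$ on a dense open set has its class in $I^{k,k}$, by \cite[Proposition 2.13]{LS1}. So the class of $\omega$ lies in $I^{2,2}$, and $\omega^{n-p}$ maps $I^{p,q}$ isomorphically onto $I^{2n-p,\,q+2n-2p}$.

The finite set of pairs $(p,q)$ with $I^{p,q} \neq 0$ is therefore stable under the two involutions
\begin{equation*}
(p,q) \mapsto (2n-p,\ q+2n-2p) \quad\text{and}\quad (p,q) \mapsto (q,p).
\end{equation*}
Applying their composite twice adds $2(p-q)$ to both coordinates. This forces $p=q$, and both statements follow.
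\end{proof}

\subsection{Vanishing on the strata}

\begin{lemma}\label{tate}
The cohomology of $Z^\circ$ is of Tate type.
\end{lemma}
\begin{proof}
Let $C'$ be the sum of the Hodge components of type $(p,q)$ with $p \neq q$ in all the complexes $C_w(Z)$. It is acyclic by Lemma \ref{links}. Suppose that $\HH^k(Z^\circ)$ is not of Tate type, with $k$ minimal. By Lemma \ref{stalks}, the subcomplex of $C'$ indexed by $J_0=\emptyset$ has nonzero cohomology in degree $k$, whereas the quotient has none in degrees $\leq k$. Then $\HH^k(C') \neq 0$, which is absurd.
\end{proof}

\begin{proposition}\label{prop_vanishing}
The condition \eqref{vanishing} holds for $Z$.
\end{proposition}
\begin{proof}
Let $I=I(Z)$, and let $\partial Z=Z \setminus Z^\circ$. The sections $e_i=t_i\partial_{t_i}$ with $i \in I$ span a trivial subbundle of $\cV^*$, whose annihilator in $\cV$ is $\Omega^1_Z(\log\partial Z)$. The functions $\omega(e_i,e_j)$ are holomorphic on the compact connected space $Z$, hence constant. Let $R \subset \CC^I$ be the kernel of this constant matrix.

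The form $\omega$ identifies $\cV^*$ with $\cV$ and makes $\cV$ a symplectic bundle. The radical of the induced form on $\Omega^1_Z(\log\partial Z)$ is the image of $R \otimes \mathcal O_Z$. One gets an exact sequence
\begin{equation*}
0 \to R \otimes \mathcal O_Z \to \Omega^1_Z(\log\partial Z) \to \mathcal E \to 0,
\end{equation*}
where $\mathcal E$ is symplectic of some rank $2l \leq \dim Z$. In particular $\bigwedge^p\mathcal E \simeq \bigwedge^{2l-p}\mathcal E$.

Let $q$ be the largest integer such that $\HH^q(Z,\bigwedge^p\mathcal E) \neq 0$ for some $p$. One can choose $p \leq l$. Every bundle $\Omega^{p'}_Z(\log\partial Z)$ has a filtration whose quotients are sums of exterior powers of $\mathcal E$, the last quotient being $\bigwedge^{p'}\mathcal E$. These bundles have therefore no cohomology above degree $q$, and $\HH^q(Z,\Omega^p_Z(\log\partial Z))$ surjects onto $\HH^q(Z,\bigwedge^p\mathcal E)$.

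So $\Gr_F^p\HH^{p+q}(Z^\circ)$ is not zero. By Lemma \ref{tate}, it has weight $2p$. The weights of $\HH^{p+q}(Z^\circ)$ are at least $p+q$, and one obtains
\begin{equation*}
q \leq p \leq l \leq \tfrac12\dim Z.
\end{equation*}
Finally, if $\Gr^W_w\HH^k(Z^\circ) \neq 0$, then $w=2p'$ and $\HH^{k-p'}(Z,\Omega^{p'}_Z(\log\partial Z)) \neq 0$, by Lemma \ref{tate} again. Hence $2k-w=2(k-p') \leq 2q \leq \dim Z$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
Let $h : X \to B$ be the map of \S\ref{cone_map}. By Theorem \ref{thm_orbifold}, $B$ is PL homeomorphic to $\RR^N$.

If $N$ is even, Lemma \ref{tate} and Proposition \ref{prop_vanishing} show that all the $Z^\circ$ have cohomology of Tate type and satisfy \eqref{vanishing}. If $N$ is odd, the same conclusion is obtained by applying them to the strata $Z \times \{0\}$ of the compactification $Y \times \PP^1$ of $X \times \CC^*$. In particular $\HH^*(X)$ has only even weights, and Theorem \ref{thm_cone} gives (a).

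The maximal cones of $B$ correspond to the strata of dimension $0$, and their interiors form a dense open set. Choose the metrics so that $\lambda_i=-m_i\log|t_i|-C$ near each of these points, in the chart of Lemma \ref{darboux} if $N$ is even. For large $C$, the fibers over the interior of a maximal cone are the tori where all $|t_i|$ are constant, divided by the group $G$, which acts by translations. When $N$ is even, $\omega$ is real on these tori. This proves (b).

By the proof of Theorem \ref{thm_cone}, the perverse truncations of $Rh_*\QQ$ are the complexes $W_{2p}\cF$. By \eqref{hodge}, the stalks of their cohomology sheaves are the subspaces $W_{2p}H_Z$ of $H_Z$. So the map induced by $\omega^{n-p}$ between perverse cohomology sheaves is, on every stalk, the isomorphism of Lemma \ref{links}. The splitting then follows from Deligne's Lefschetz criterion \cite{Del4}. This proves (c).
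\end{proof}

\begin{remark}
For even $N$, the cluster structure has been used in the last three sections only through the following property: $X$ is smooth and affine, and contains a dense torus on which some symplectic form of $X$ has constant rational coefficients in logarithmic coordinates. Theorem \ref{thm_general} holds for all such varieties.
\end{remark}

\begin{thebibliography}{CGGLSS}

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne. Faisceaux pervers. \emph{Ast\'erisque} 100, 1982.

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan. Existence of minimal models for varieties of log general type. \emph{J. Amer. Math. Soc.} 23, 2010.

\bibitem[BFZ]{BFZ} A.~Berenstein, S.~Fomin, A.~Zelevinsky. Cluster algebras III. Upper bounds and double Bruhat cells. \emph{Duke Math. J.} 126, 2005.

\bibitem[CGGLSS]{CGGLSS} R.~Casals, E.~Gorsky, M.~Gorsky, I.~Le, L.~Shen, J.~Simental. Cluster structures on braid varieties. \emph{J. Amer. Math. Soc.} 38, 2025.

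\bibitem[Cha]{Cha} F.~Chapoton. On some varieties associated with trees. arXiv:1403.0540.

\bibitem[dCHM]{dCHM} M.~de Cataldo, T.~Hausel, L.~Migliorini. Topology of Hitchin systems and Hodge theory of character varieties: the case $A_1$. \emph{Ann. of Math.} 175, 2012.

\bibitem[De71]{Del2} P.~Deligne. Th\'eorie de Hodge II. \emph{Publ. Math. IH\'ES} 40, 1971.

\bibitem[De74]{Del3} P.~Deligne. Th\'eorie de Hodge III. \emph{Publ. Math. IH\'ES} 44, 1974.

\bibitem[De94]{Del4} P.~Deligne. D\'ecompositions dans la cat\'egorie d\'eriv\'ee. In \emph{Motives}, Proc. Sympos. Pure Math. 55, 1994.

\bibitem[dFKX]{dFKX} T.~de Fernex, J.~Koll\'ar, C.~Xu. The dual complex of singularities. \emph{Adv. Stud. Pure Math.} 74, 2017.

\bibitem[EM]{EM} J.~Evans, M.~Mauri. Constructing local models for Lagrangian torus fibrations. \emph{Ann. H. Lebesgue} 4, 2021.

\bibitem[Fis]{Fis} G.~Fischer. \emph{Complex analytic geometry}. Lecture Notes in Math. 538, Springer, 1976.

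\bibitem[FZ]{FZ} S.~Fomin, A.~Zelevinsky. Cluster algebras I. Foundations. \emph{J. Amer. Math. Soc.} 15, 2002.

\bibitem[GaLa]{GL} P.~Galashin, T.~Lam. Positroids, knots, and $q,t$-Catalan numbers. \emph{Duke Math. J.} 173, 2024.

\bibitem[GaLe]{GaLe} B.~Gammage, I.~Le. Mirror symmetry for truncated cluster varieties. \emph{SIGMA} 18, 2022.

\bibitem[Gra]{Gra} H.~Grauert. On Levi's problem and the imbedding of real-analytic manifolds. \emph{Ann. of Math.} 68, 1958.

\bibitem[GSV]{GSV} M.~Gekhtman, M.~Shapiro, A.~Vainshtein. Cluster algebras and Weil--Petersson forms. \emph{Duke Math. J.} 127, 2005.

\bibitem[Ha19]{Har1} A.~Harder. Torus fibers and the weight filtration. arXiv:1908.05110.

\bibitem[Ha20]{Har2} A.~Harder. Mixed Hodge structures in log symplectic geometry. arXiv:2005.11367.

\bibitem[Hla]{Hla} J.~Hlavinka. Functorial homological mirror symmetry for acyclic cluster varieties. arXiv:2611.12751.

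\bibitem[HMMS]{HMMS} T.~Hausel, A.~Mellit, A.~Minets, O.~Schiffmann. $P=W$ via $\mathcal H_2$. arXiv:2209.05429.

\bibitem[IKMZ]{IKMZ} I.~Itenberg, L.~Katzarkov, G.~Mikhalkin, I.~Zharkov. Tropical homology. \emph{Math. Ann.} 374, 2019.

\bibitem[Kal]{Kal} D.~Kaledin. Symplectic singularities from the Poisson point of view. \emph{J. Reine Angew. Math.} 600, 2006.

\bibitem[Kas]{Kas} M.~Kashiwara. Self-dual t-structure. \emph{Publ. RIMS} 52, 2016.

\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori. \emph{Birational geometry of algebraic varieties}. Cambridge University Press, 1998.

\bibitem[Kol]{Kol} J.~Koll\'ar. \emph{Singularities of the minimal model program}. Cambridge University Press, 2013.

\bibitem[KS]{KS} S.~Kebekus, C.~Schnell. Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities. \emph{J. Amer. Math. Soc.} 34, 2021.

\bibitem[LS16]{LS1} T.~Lam, D.~Speyer. Cohomology of cluster varieties I. Locally acyclic case. arXiv:1604.06843.

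\bibitem[LS21]{LS2} T.~Lam, D.~Speyer. Cohomology of cluster varieties II. Acyclic case. arXiv:2111.12759.

\bibitem[MMS]{MMS} M.~Mauri, E.~Mazzon, M.~Stevenson. On the geometric $P=W$ conjecture. \emph{Selecta Math.} 28, 2022.

\bibitem[MS]{MS} D.~Maulik, J.~Shen. The $P=W$ conjecture for $\mathrm{GL}_n$. \emph{Ann. of Math.} 200, 2024.

\bibitem[Mu13]{Mul1} G.~Muller. Locally acyclic cluster algebras. \emph{Adv. Math.} 233, 2013.

\bibitem[Mu14]{Mul2} G.~Muller. $\mathcal A=\mathcal U$ for locally acyclic cluster algebras. \emph{SIGMA} 10, 2014.

\bibitem[Ste]{Ste} J.~Steenbrink. Mixed Hodge structure on the vanishing cohomology. In \emph{Real and complex singularities (Oslo, 1976)}, Sijthoff and Noordhoff, 1977.

\bibitem[Zh19]{Zh1} Z.~Zhang. The $P=W$ identity for cluster varieties. arXiv:1903.07014.

\bibitem[Zh23]{Zh2} Z.~Zhang. The $P=W$ identity for isolated cluster varieties: full rank case. arXiv:2309.06243.

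\bibitem[Zh26]{Zh3} Z.~Zhang. A non-holomorphic $P=W$ phenomenon. arXiv:2607.26806.

\bibitem[ZZ]{ZZ} Y.~Zhang, Z.~Zhang. Mixed Hodge structures of cluster varieties of dimension 3. arXiv:2508.13752.

\end{thebibliography}

\end{document}
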